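\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Mk}{{\mathcal M}^{(k)}_d}
\newcommand{\C}{{\mathcal C}_d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{defin}{Definition}

\title{Non-Formality of No $k$-Equal Spaces of $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Configuration spaces of $\R^d$ are formal, while Miller showed that the no $3$-equal spaces of the plane are not once there are seven points. We settle the corresponding question for every $k\geq 3$ and $d\geq 1$: the no $k$-equal space of $n$ points in $\R^d$ is not formal when $n\geq k^2+k-2$. This bound is asymptotically sharp, since the space is formal when $n\leq k^2-k$. On the line, $k^2-2$ points suffice. In particular, the pure twin group on $n$ strands is $1$-formal exactly when $n\leq 6$.
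\end{abstract}

\maketitle

\section{Introduction}

The no $k$-equal space $\Mk(n)$ consists of the $n$-tuples of points of $\R^d$ in which no point occurs $k$ times. Its homology was found by Bj\"orner and Welker \cite{BW}. Its cohomology ring was found by Baryshnikov for $d=1$ \cite{Bar}, by Yuzvinsky for $d=2$ \cite{Yuz}, and by Dobrinskaya and Turchin in general \cite{DT}. The next question is whether this ring determines the rational homotopy type, that is, whether the space is formal. For $k=2$ it is, by work of Arnold, Kontsevich, and Lambrechts and Voli\'c \cite{Arn,Kon,LV}. Miller found non-trivial triple Massey products for $d=2$, $k=3$, and $n\geq 7$ \cite{Mil}, and Gonz\'alez and Le\'on-Medina treated $k=3$ in higher dimensions \cite{GL}. Dobrinskaya and Turchin raised the problem of understanding the rational homotopy type and the Massey products in general \cite[Section 1]{DT}. To my knowledge, no example with $k\geq 4$, or with $d=1$, was known to be non-formal. One difficulty is that all triple Massey products vanish when $k\geq 4$.

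We show that for every $k\geq3$ and $d\geq1$ formality fails for all large $n$, and that it first fails at $n=k^2+O(k)$. The method comes from Kosar's work on polychromatic configuration spaces \cite{Kos}, which builds on \cite{Bar,DT}. One introduces points of an auxiliary color that are not allowed to meet anything, builds cycles by substituting local classes for them, and detects these cycles by chains along which $k-1$ points coincide. We study what happens when such a cycle is capped with such a chain: one auxiliary point turns into several ordinary points. On the line, the resulting terms can be made to cancel in pairs. In higher dimensions they contribute a polynomial in the number of ordinary points produced, and we evaluate this polynomial at zero.

Section \ref{prelim} contains the definitions and the main theorems. Section \ref{back} recalls the homology computations that we need. In section \ref{obstruction}, we derive an obstruction to formality from an open cover. The main theorems are proved for $d=1$ in section \ref{line} and for $d>1$ in section \ref{higher}, with one lemma postponed to the appendix. Section \ref{related} gives consequences for twin groups, discs in a strip, and polychromatic configuration spaces. Section \ref{further} lists what remains open.

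\section{Preliminaries}\label{prelim}

Throughout, $k\geq 3$. Homology and cohomology have real coefficients unless stated otherwise.

\begin{defin}
For a finite set $V$, let $\Mk(V)$ be the space of all $(x_v)\in(\R^d)^V$ such that no $k$ of the $x_v$ are equal. We write $\M(V)$ when $k$ and $d$ are understood, and $\M(n)$ when $V=\{1,\ldots,n\}$. Let $\C(V)$ be the configuration space in which all of the $x_v$ are distinct.
\end{defin}

Replacing the points of a configuration by small copies of other configurations gives a left action of the operad $H_*\C$ on $H_*\M$ \cite{DT,Kos}:
\[
H_*\C(r)\otimes H_*\M(V_1)\otimes\cdots\otimes H_*\M(V_r)\to H_*\M(V_1\sqcup\cdots\sqcup V_r).
\]
We apply it to the following classes.

\begin{defin}
For a finite set $E$, let $x_E\in H_0\M(E)$ be the class of a point. For an ordered $k$-tuple $B=(b_0,\ldots,b_{k-1})$ of distinct labels, let $S_B\subset\M(B)$ be the sphere of dimension $(k-1)d-1$ given by
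\[
x_{b_1}=0,\qquad \sum_{b\in B}|x_b|^2=1.
\]
Its class is the \emph{curly bracket} $\{B\}$. Let $u_B\in S_B$ be the point where $x_{b_0}=(1,0,\ldots,0)$ and all other $x_b$ are zero.
\end{defin}

Since $k\geq3$, the space $\M(E)$ is connected. Thus, $x_E$ is the product of the classes $x_i$, $i\in E$, in any order, even when $d=1$. Since $\M(2)$ is contractible, $[x_i,x_j]=0$ in $H_*\M$.

\begin{defin}
A connected manifold $X$ is \emph{formal} if its de Rham algebra $\Omega(X)$ is joined to $(H^*X,0)$ by quasi-isomorphisms of commutative differential graded algebras (cdgas).
\end{defin}

For spaces of finite type, formality over $\Q$, $\R$, and $\CC$ are equivalent \cite{Sul}. A homotopy retract $X$ of a formal space $X'$ is formal: map a Sullivan model of $X$ to one of $X'$, then to $H^*X'$, then to $H^*X$. Adding a point far to the right makes $\M(n)$ a retract of $\M(n+1)$. Thus, once formality fails, it fails for all larger $n$.

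Our main theorem is the following.

\begin{theorem}\label{main}
Let $k\geq3$. The space $\Mk(n)$ is not formal if $d=1$ and $n\geq k^2-2$, or if $d>1$ and $n\geq k^2+k-2$.
\end{theorem}

The second theorem shows that these bounds cannot be improved by much.

\begin{theorem}\label{main_2}
Let $k\geq 3$ and $d\geq1$. The space $\Mk(n)$ is formal if $n\leq k^2-k$. If $k\geq4$, its triple Massey products vanish for all $n$.
\end{theorem}

For Theorem \ref{main_2} we use homotopy transfer \cite{Kad,CG} in the following form. The reduced cohomology of an augmented cdga carries a $C_\infty$-structure $(m_p)_{p\geq2}$, where $m_p$ has $p$ inputs and degree $2-p$, and $m_2$ is the cup product. A map of cdgas induces a $C_\infty$-morphism $(f_p)_{p\geq 1}$, where $f_p$ has degree $1-p$. If the cdga has an additional grading, the $m_p$ may be chosen to preserve it. If $m_3=0$, triple Massey products vanish. If the structure is isomorphic to one with $m_p=0$ for all $p\geq3$, the cdga is formal.

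\section{Homology of $\C$ and $\M^{(k)}_1$}\label{back}

We begin with configuration spaces.

\begin{theorem}[Arnold \cite{Arn}, Cohen \cite{Coh}]
Let $d>1$. Then $H_*\C$ is the operad of unital Poisson algebras with bracket of degree $d-1$. The ring $H^*\C(V)$ is generated by classes $g_{uv}$, pulled back from $S^{d-1}$ by the direction of $x_u-x_v$. The relations are
\[
g_{vu}=(-1)^dg_{uv},\qquad g_{uv}^2=0,\qquad g_{uv}g_{vw}+g_{vw}g_{wu}+g_{wu}g_{uv}=0.
\]
\end{theorem}

Thus, $H_*\C(V)$ is spanned by products of Lie monomials in which each letter occurs once, and it is a direct sum over the partitions of $V$ into factors. Substituting $1$ for a letter forgets the corresponding point.

Let $T(V)$ be the top cohomology group of $\C(V)$, in degree $(d-1)(|V|-1)$. Regard a monomial in the $g_{uv}$ as a graph on $V$. Then $T(V)$ is spanned by the spanning trees, and its other monomials vanish. Let $r_{ij}:T(V)\to T(V/ij)$ be dual to the substitution of $[x_i,x_j]$ for a single letter. It kills trees that do not contain the edge $ij$ and, up to sign, contracts this edge in the others.

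It is convenient to view top classes as rational functions, as in \cite{Arn,OT}.

\begin{lemma}\label{rational}
For $d>1$, there are linear maps $\rho:T(V)\to\R(t_v:v\in V)$ with the following properties.
\begin{enumerate}
\item A tree is sent to $\pm\prod (t_u-t_v)^{-1}$, the product being over its edges.
\item If $z\in V$ and $\alpha\in T(V\setminus z)$, then $\rho(g_{zu}\alpha)=\pm\rho(\alpha)/(t_z-t_u)$, with a sign independent of $u$ and $\alpha$.
\item If $r_{ij}\alpha=0$, then $\rho(\alpha)$ has no pole along $t_i=t_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d$ odd, substitute $(t_u-t_v)^{-1}$ for $g_{uv}$ in trees, and send other monomials to zero. The three graphs in a three-term relation are either all trees or all not, and in the first case the relation is a partial fraction identity. For $d$ even, substitute $d\log(t_u-t_v)$ for $g_{uv}$ and divide by the standard volume form of $\R^V$ modulo translation. Properties (1) and (2) follow. In both cases the pole along $t_i=t_j$ is at most simple, with residue $\pm\rho(r_{ij}\alpha)$. This gives (3).
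\end{proof}

When $d=1$, the product in $H_*\M$ is juxtaposition from left to right.

\begin{theorem}[Baryshnikov \cite{Bar}; see also \cite{DT}]\label{bar}
The group $H_*\M^{(k)}_1(n)$ is spanned by the products
\[
x_{E_0}\{B_1\}x_{E_1}\cdots\{B_t\}x_{E_t}.
\]
In particular, it is concentrated in the degrees $t(k-2)$ with $0\leq t\leq n/k$.
\end{theorem}

These products are detected by chains. Given a partition of the labels into sets $I_0,R_1,I_1,\ldots,R_t,I_t$ with $|R_i|=k-1$, let $(I_0)[R_1](I_1)\cdots[R_t](I_t)$ be the locus where the points of each $R_i$ coincide and the sets occur from left to right in the order written. It is a closed submanifold of $\M^{(k)}_1(n)$. It meets the product above exactly when $R_i\subset B_i$ for all $i$, and the sets $I_0,\ldots,I_t$ arise from $E_0,\ldots,E_t$ by adding the remaining element of each $B_i$ to $E_{i-1}$ or $E_i$. The intersection is then one transverse point.

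\section{An Obstruction to Formality}\label{obstruction}

It is a familiar consequence of formality that spectral sequences whose higher differentials are Massey products degenerate (compare \cite{DGMS}). We combine this with the Mayer--Vietoris principle. The resulting statement mentions only cup products.

\begin{lemma}\label{cover}
Let $X$ be a formal manifold with an open cover $U_1,\ldots,U_s$. For each $a$, let $(q_{a,B})_{B}$ be a finite family of closed forms on $X$ whose supports lie in $U_a$. Let $\beta$ be a closed form on $U_1\cap\cdots\cap U_s$. Then there are classes $\alpha_a\in H^*X$, where $\alpha_a$ depends only on the indices $B_b$ with $b\neq a$, such that for all $(B_1,\ldots,B_s)$
\begin{equation}\label{ideal}
[q_{1,B_1}\cdots q_{s,B_s}\,\beta]=\sum_{a=1}^s\,[q_{a,B_a}]\cdot\alpha_a(B_1,\ldots,\hat B_a,\ldots,B_s).
\end{equation}
Here the form on the left is extended by zero to $X$.
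\end{lemma}

\begin{proof}
Let $G$ be the graded commutative algebra with generators $e_{a,B}$ of degree $1-\deg q_{a,B}$ and relations $e_{a,B}e_{a,B'}=0$. Let $G_i$ be the span of the products of $i$ generators. For a cdga $A$ and cocycles $q'_{a,B}\in A$ of the same degrees as the $q_{a,B}$, put
\[
\epsilon_a=\sum_Be_{a,B}\,q'_{a,B},\qquad \epsilon=\sum_a\epsilon_a,\qquad K(A,q')=(G\otimes A,\ d+\epsilon).
\]
This is a complex, since $\epsilon$ is closed and of degree one. It has $G_s\otimes A$ as a subcomplex. Consider the kernel of
\begin{equation}\label{kernel}
G_s\otimes H^*A\to H^*K(A,q').
\end{equation}

Filtering by the $G_i$ shows that a quasi-isomorphism of cdgas induces a quasi-isomorphism of these complexes, so it preserves the kernel. Changing the $q'_{a,B}$ by coboundaries replaces $\epsilon$ by $\epsilon+d\eta$, with $\eta\in G_1\otimes A$ of degree zero. Multiplication by $\exp\eta$ is an isomorphism between the two complexes and is the identity on $G_s\otimes A$. Since $X$ is formal, it has a Sullivan model that maps quasi-isomorphically to both $\Omega(X)$ and $H^*X$, inducing the same map on cohomology. Thus, the kernel of \eqref{kernel} is the same for $(\Omega(X),q)$ as for $(H^*X,[q])$. In the latter case it is $\epsilon\cdot(G_{s-1}\otimes H^*X)$.

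Now let $U_J=\bigcap_{a\in J}U_a$, with $U_\emptyset=X$. The augmented \v{C}ech--de Rham complex is $\bigoplus_J\xi_J\,\Omega(U_J)$ with differential $d+\sum_a\xi_a$, where the $\xi_a$ are exterior generators of degree one and $\xi_J$ is their product over $J$. It is acyclic because the $U_a$ cover $X$. Substituting $\epsilon_a$ for $\xi_a$ and extending by zero gives a chain map from it to $K(\Omega(X),q)$. This map sends the cocycle $\xi_1\cdots\xi_s\beta$ to $\epsilon_1\cdots\epsilon_s\beta$, whose class therefore lies in the kernel of \eqref{kernel}. Taking the coefficient of $e_{1,B_1}\cdots e_{s,B_s}$ gives \eqref{ideal}.
\end{proof}

Suppose that $s=2$ and each family has one member. Let $\phi_1,\phi_2$ be a partition of unity for the cover, and let $\omega=d\phi_1\wedge\beta$. Up to sign, $q_1\phi_2\beta$ and $\phi_1\beta q_2$ are primitives of $q_1\omega$ and $\omega q_2$. Thus, $\pm[q_1q_2\beta]$ represents the triple Massey product $\langle q_1,\omega,q_2\rangle$, and \eqref{ideal} says that this product vanishes.

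From now on $s=k-1$ and $P=\{1,\ldots,k\}$. Our covers express the fact that the points labeled by $P$ are not all equal. Each $q_{a,B}$ will be a Thom form of a cooriented submanifold that is closed in $X$ and contained in $U_a$. Such a form can be chosen with support in $U_a$.

\section{No $k$-Equal Spaces of $\R$}\label{line}

Throughout this section, $d=1$.

\subsection{Non-formality}\label{line_1}

We prove Theorem \ref{main} for $d=1$.

\begin{proof}
It suffices to take $n=k^2-2$. Split the labels outside $P$ into ordered tuples $W_1,\ldots,W_s$, where $W_1$ and $W_s$ have $k-1$ elements and the others have $k$.

Let $U_a\subset\M(n)$ be the set where the $a^{th}$ smallest of $x_1,\ldots,x_k$ is strictly less than the $(a+1)^{st}$. These sets cover $\M(n)$. On their intersection $x_1,\ldots,x_k$ are distinct. Let $\beta$ be the locally constant function on the intersection that is $1$ where $x_1<\cdots<x_k$ and $0$ elsewhere.

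Let $N_a$ be the locus where all points of $W_a$ but the first coincide at a point $z$, the first lies to the right of $z$, and the following holds:
\begin{itemize}
\item if $1<a<s$, exactly $a$ points of $P$ lie to the left of $z$;
\item if $a=1$, one point of $P$ equals $z$ and the others lie to the right of $z$;
\item if $a=s$, one point of $P$ equals $z$ and the others lie to the left of $z$.
\end{itemize}
In each case $k-1$ points lie at $z$, so no other point can reach $z$ within $\M(n)$. Thus, $N_a$ is a closed submanifold of codimension $k-2$, and $N_a\subset U_a$. Coorient it by the differences of the coinciding points, listing a point of $P$ last. This coorientation is invariant under permutations of $P$. Let $q_a$ be a Thom form of $N_a$ supported in $U_a$.

For a permutation $\sigma$ of $P$, let $B_1=(W_1,\sigma(1))$, $B_s=(W_s,\sigma(k))$, and $B_a=W_a$ for $1<a<s$. Consider the product of $s$ spheres
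\[
T_\sigma=\{B_1\}\,x_{\sigma(2)}\,\{B_2\}\,x_{\sigma(3)}\cdots x_{\sigma(k-1)}\,\{B_s\},
\]
and let $c=\sum_\sigma\operatorname{sgn}(\sigma)\,T_\sigma$. The submanifold $N_a$ meets $T_\sigma$ transversally, in the set where the $a^{th}$ coordinate is $u_{B_a}$. Thus, $q_a$ restricts to the generator of the $a^{th}$ sphere, with a sign independent of $\sigma$. Moreover, $\beta$ is $1$ on $T_{\mathrm{id}}$ and $0$ on every other $T_\sigma$. Therefore
\[
\langle q_1\cdots q_s\beta,\ c\rangle=\pm1.
\]

Up to a sign independent of $\sigma$, the class $q_a\cap T_\sigma$ is obtained from $T_\sigma$ by replacing $\{B_a\}$ with $x_{B_a}$. After this replacement, $x_{\sigma(a)}$ and $x_{\sigma(a+1)}$ lie outside all curly brackets, and no curly bracket separates them. Exchanging them does not change the class, but it changes $\operatorname{sgn}(\sigma)$. Thus, $q_a\cap c=0$ for every $a$.

It follows that $[q_1\cdots q_s\beta]$ is not in the ideal generated by the $[q_a]$. By Lemma \ref{cover}, $\M(n)$ is not formal.
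\end{proof}

\subsection{Formality}

We prove Theorem \ref{main_2} for $d=1$.

\begin{proof}
Say that a class of degree $t(k-2)$ has \emph{level} $t$. By Theorem \ref{bar}, the reduced cohomology is spanned by classes of positive integer level. Comparing degrees gives two facts.
\begin{itemize}
\item If $p\geq3$ and $m_p\neq0$, then $p=2+u(k-2)$ with $u\geq1$. The values of $m_p$ have level at least $p-u\geq k-1$.
\item If $p\geq2$ and $f_p\neq0$ is a component of a $C_\infty$-morphism between algebras concentrated in positive integer levels, then $p=1+u(k-2)$ with $u\geq1$. The values of $f_p$ have level at least $p-u\geq k-2$.
\end{itemize}
In particular, $m_3=0$ when $k\geq4$.

For formality it suffices to take $n=k(k-1)$, so the top level is $k-1$. Each ordered partition $J$ of the labels into $k$-element sets gives a product of spheres $T_J=\{B_1\}\cdots\{B_{k-1}\}$ mapping to $\M(n)$. Products of spheres are formal. Thus, we get a $C_\infty$-morphism
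\[
f:\tilde H^*\M(n)\to\prod_J\tilde H^*T_J
\]
whose target has no operations beyond the product. By Theorem \ref{bar}, $f_1$ is injective in level $k-1$.

We claim that $f_1$ is surjective in levels $k-2$ and $k-1$. Dually, we must show that two families of homology classes are linearly independent. In level $k-2$, the family consists of the products of $k-2$ curly brackets with the remaining $k$ points all in one gap $E_g$. Given such a product, take one element from each bracket and move it into the adjacent gap on the side away from $E_g$. This defines a chain $(I_0)[R_1]\cdots[R_{k-2}](I_{k-2})$ that meets the product once. Here $I_g=E_g$, and every other $I_i$ has one element. Any member of the family that meets this chain must have $I_g$ as its set of $k$ unbracketed points, lying in the gap $g$. Working outward from this gap determines each of its brackets. Thus, the intersection matrix is diagonal with entries $\pm1$. In level $k-1$ the family consists of the $T_J$, and the same argument applies, working from the empty gap at the right end. This proves the claim.

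Let $\lambda$ be a linear section of $f_1$ in these two levels. Put $\eta_1=\mathrm{id}$ and $\eta_p=\lambda f_p$ for $p\geq2$. The $\eta_p$ vanish on shuffles because the $f_p$ do. Transport the $C_\infty$-structure along $\eta$, and call the result $m'$. Since $f=f_1\circ\eta$, the map $f_1$ is a strict morphism for $m'$. Thus, $f_1m'_p=0$ for $p\geq3$. But $m'_p$ takes values in level $k-1$, where $f_1$ is injective. Therefore $m'_p=0$ for all $p\geq3$.
\end{proof}

\section{No $k$-Equal Spaces of $\R^d$}\label{higher}

Throughout this section, $d>1$.

\subsection{Non-formality}

Take $n=k^2+k-2$, and write the set of labels as $P\sqcup W$ with $|W|=ks+(k-2)$. We use an auxiliary configuration space $\C(V)$ with points of two colors. There are $k$ points $x_1,\ldots,x_k$, labeled by $P$, and $s$ points $z_1,\ldots,z_s$, for which curly brackets will be substituted. In $H^*\C(V)$, put
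\[
\delta_a=g_{z_a,a}-g_{z_a,a+1},\qquad \theta=\prod_{a=1}^s\delta_a\,g_{a,a+1}\in T(V).
\]

\begin{defin}
Call a Poisson polynomial \emph{negligible} if it is a linear combination of monomials, each of which contains a bracket $[x_i,x_j]$ with $i,j\in P$.
\end{defin}

A negligible polynomial gives zero in $H_*\M$, whatever is substituted for its $z$ letters. The following lemma provides the analogue of the alternating sum in section \ref{line_1}.

\begin{lemma}\label{cycle}
There is a class $c$ in the top homology of $\C(V)$ such that $\langle\theta,c\rangle=1$ and $(\delta_a\cap c)|_{z_a=1}$ is negligible for every $a$.
\end{lemma}

\begin{proof}
Let $\Lambda_a\subset T(V\setminus z_a)$ be the annihilator of the negligible classes. It is the intersection of the kernels of the $r_{ij}$ with $i,j\in P$. The second condition on $c$ says that $c$ vanishes on $\delta_a\Lambda_a$. Thus, it suffices to show that $\theta\notin\sum_a\delta_a\Lambda_a$.

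Suppose $\theta=\sum_a\delta_a\alpha_a$ with $\alpha_a\in\Lambda_a$. Apply Lemma \ref{rational}, writing $\zeta_a$ for the variable of $z_a$. By part (2), multiplying a class not involving $z_a$ by $\delta_a$ multiplies its rational function by
\[
\pm\left(\frac1{\zeta_a-t_a}-\frac1{\zeta_a-t_{a+1}}\right)=\pm\frac{t_a-t_{a+1}}{(\zeta_a-t_a)(\zeta_a-t_{a+1})}.
\]
In $\rho(\theta)$, these numerators cancel the factors coming from the $g_{a,a+1}$. We get
\[
\prod_{a=1}^s\frac{1}{(\zeta_a-t_a)(\zeta_a-t_{a+1})}=\sum_{a=1}^s\pm\frac{t_a-t_{a+1}}{(\zeta_a-t_a)(\zeta_a-t_{a+1})}\,\rho(\alpha_a).
\]
By part (3), every factor in the denominator of $\rho(\alpha_a)$ involves some $\zeta_b$. We may therefore set $t_1=\cdots=t_k=0$. This gives $\prod_a\zeta_a^{-2}=0$, a contradiction.
\end{proof}

Lemma \ref{cycle} controls what happens when $z_a$ is deleted. In $\M(n)$, however, a cap product does not delete the points of a curly bracket. It turns them into ordinary points. To measure their effect, we vary their number.

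\begin{defin}
Let $j=(j_1,\ldots,j_s)\in\N^s$ with $\sum_aj_a\leq k-2$. A \emph{filling of type $j$} consists of ordered $k$-tuples $B_1,\ldots,B_s$ and sets $E_1,\ldots,E_s$, all disjoint and contained in $W$, with $|E_a|=j_a$.

For $Y\in H_*\C(V)$ and classes $\gamma_1,\ldots,\gamma_s\in H_*\M$ on disjoint subsets of $W$, let $Y(\gamma_1,\ldots,\gamma_s)\in H_*\M(n)$ be obtained by substituting $\gamma_a$ for $z_a$ and multiplying by $x_w$ for every unused $w\in W$. For a filling, we put $\gamma_a=\{B_a\}x_{E_a}$.
\end{defin}

The size of $W$ was chosen so that fillings of all these types exist.

\begin{lemma}\label{expand}
Fix $a$, and let $Y=\delta_a\cap c$. There are classes $Y[D]\in H_*\M(n)$, depending only on the tuples $B_b$ with $b\neq a$ and on a list $D=(D_1,\ldots,D_s)$ of further disjoint subsets of $W$, such that for every filling
\[
Y(\gamma_1,\ldots,\gamma_{a-1},\,x_{B_a\cup E_a},\,\gamma_{a+1},\ldots,\gamma_s)=\sum_DY[D].
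\]
The sum is over all $D$ with $\emptyset\neq D_a\subset B_a\cup E_a$, with $D_b\subset E_b$ for $b\neq a$, and with $|D|:=\sum_b|D_b|\leq k-2$.
\end{lemma}

\begin{proof}
We work with multilinear Poisson polynomials in the letters $x_i$ for $i\in P\sqcup W$ and $y_b$ for $b\neq a$. Substituting $\{B_b\}$ for $y_b$ maps these to $H_*\M(n)$. Let $Y_D$ be the polynomial obtained from $Y$ by setting $z_a=x_{D_a}$ and $z_b=y_bx_{D_b}$ for $b\neq a$, and multiplying by the unused $x_w$.

Call a letter \emph{isolated} in a monomial if it is a factor by itself. Let $Y[D]$ be the part of $Y_D$ in which no letter of $D$ is isolated. Setting $x_w=1$ and then multiplying by $x_w$ is the projection onto the monomials in which $x_w$ is isolated. It takes $Y_D$ to $Y_{D\setminus w}$. Thus,
\[
Y_D=\sum_{D'\subset D}Y[D'],\qquad Y[D]=\sum_{D'\subset D}(-1)^{|D|-|D'|}Y_{D'}.
\]
It remains to show that $Y[D]$ maps to zero if $D_a=\emptyset$ or $|D|>k-2$.

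If $D_a=\emptyset$, every $Y_{D'}$ in the second sum is negligible by Lemma \ref{cycle}, so it maps to zero.

Suppose $D_a\neq\emptyset$. Each monomial of $Y$ has $2k-1$ letters and $2k-3$ Lie brackets. It therefore has two factors, and at most one letter of $P$ is isolated in it. This last property survives substitution and expansion by the Leibniz rule. Ignore the unused $x_w$. A monomial of $Y[D]$ then has $k+(k-2)+|D|$ letters and $2k-3$ Lie brackets, so it has $|D|+1$ factors. A Lie monomial in two or more $x$ letters and no others is zero in $H_*\M$. Thus, if our monomial has non-zero image, each factor either contains one of the $k-2$ letters $y_b$ or is the one isolated letter of $P$. This gives $|D|+1\leq k-1$.
\end{proof}

Next we choose the data for Lemma \ref{cover}. Let $U_a\subset \M(n)$ be the set where $x_a\neq x_{a+1}$. These sets cover $\M(n)$. On their intersection, let $\beta$ be the product of the pullbacks of the normalized volume form of $S^{d-1}$ by the directions of the $x_a-x_{a+1}$. For each ordered $k$-tuple $B=(b_0,\ldots,b_{k-1})$ in $W$, let $N_{a,B}\subset\M(n)$ be the locus where
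\begin{itemize}
\item $x_{b_1}=\cdots=x_{b_{k-1}}$,
\item $x_{b_0}-x_{b_1}$ is a non-negative multiple of $(1,0,\ldots,0)$,
\item $x_{b_1}$ lies on the closed segment from $x_a$ to $x_{a+1}$.
\end{itemize}
This locus is closed. Since $k-1$ points already lie at $x_{b_1}$, none of $x_{b_0},x_a,x_{a+1}$ can equal $x_{b_1}$ on it. Thus, $N_{a,B}$ is an orientable submanifold without boundary, and $N_{a,B}\subset U_a$. Coorient these submanifolds compatibly with permutations of $W$. Let $q_{a,B}$ be a Thom form of $N_{a,B}$ supported in $U_a$.

\begin{lemma}\label{pairing}
For every filling, the class $Z=c(\gamma_1,\ldots,\gamma_s)$ satisfies
\begin{align*}
\langle q_{1,B_1}\cdots q_{s,B_s}\beta,\ Z\rangle&=\pm1,\\
q_{a,B_a}\cap Z&=\pm(\delta_a\cap c)(\gamma_1,\ldots,x_{B_a\cup E_a},\ldots,\gamma_s).
\end{align*}
The signs depend neither on the filling nor on its type.
\end{lemma}

\begin{proof}
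Up to a fixed sign, $Z$ is the image of $c\times[S_{B_1}]\times\cdots\times[S_{B_s}]$ under a map
\[
F:\C(V)\times S_{B_1}\times\cdots\times S_{B_s}\to\M(n).
\]
This map keeps $x_1,\ldots,x_k$. It inserts a small copy of the configuration in $S_{B_a}$ with the point $b_1$ exactly at $z_a$, and it puts the points of $E_a$ in a row beside that copy. The remaining points of $W$ are placed at distinct positions far away.

The map $F$ is transverse to $N_{a,B_a}$. The preimage is the set where the coordinate in $S_{B_a}$ is $u_{B_a}$ and $z_a$ lies between $x_a$ and $x_{a+1}$. In the configuration space of these three points, the locus where $z_a$ lies between the other two meets $[z_a,x_a]x_{a+1}$ once. It misses $[x_a,x_{a+1}]z_a$, and it misses
\[
[z_a,x_ax_{a+1}]=[z_a,x_a]x_{a+1}+[z_a,x_{a+1}]x_a.
\]
Its dual class is therefore $\pm\delta_a$. Thus, $F^*[q_{a,B_a}]$ is $\pm\delta_a$ times the generator of the cohomology of $S_{B_a}$.

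The image of $F$ lies in $\bigcap_aU_a$, and $F^*[\beta]=\prod_ag_{a,a+1}$. The first formula now follows from $\langle\theta,c\rangle=1$. The second follows because capping with the generator replaces $S_{B_a}$ by a point. All signs come from the coorientations and from the degrees of the factors, and the $x_{E_a}$ have degree zero.
\end{proof}

We can now prove Theorem \ref{main} for $d>1$.

\begin{proof}
Suppose $\M(n)$ is formal, and let $\alpha_a$ be the classes given by Lemma \ref{cover}. Evaluate \eqref{ideal} on the class $Z$ of a filling. By Lemmas \ref{pairing} and \ref{expand},
\begin{equation}\label{one}
1=\sum_{a=1}^s\pm\sum_D\big\langle\alpha_a(B_1,\ldots,\hat B_a,\ldots,B_s),\ (\delta_a\cap c)[D]\big\rangle,
\end{equation}
where each sign depends only on $a$, and $D$ ranges as in Lemma \ref{expand}.

Each pairing in \eqref{one} depends only on $a$, on the $B_b$ with $b\neq a$, and on $D$. For $i\in\N^s$ with $\sum_b i_b\leq k-2$, let $\kappa_a(i)$ be its average over all disjoint choices of these $B_b$ and $D$ in $W$ with $|D_b|=i_b$ for every $b$. The symmetric group of $W$ acts transitively on such choices, and it permutes the fillings of each type. Thus, averaging \eqref{one} over all fillings of type $j$ gives
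\begin{equation}\label{poly}
1=\sum_{a=1}^s\pm\sum_{\substack{i_a\geq1\\ i_1+\cdots+i_s\leq k-2}}\kappa_a(i)\binom{k+j_a}{i_a}\prod_{b\neq a}\binom{j_b}{i_b}.
\end{equation}
The numbers $\kappa_a(i)$ do not depend on $j$.

The right side of \eqref{poly} is a polynomial in $j$ of total degree at most $k-2$. Such a polynomial is determined by its values at the $j\in\N^s$ with $\sum_aj_a\leq k-2$. Therefore \eqref{poly} holds for all $j\in\R^s$. Take $j=(-k,\ldots,-k)$. Every term contains the factor $\binom{0}{i_a}=0$, so $1=0$. Thus, $\M(n)$ is not formal.
\end{proof}

\subsection{Formality}

Here we use a second grading. For $d=2$ it is the weight grading of a complex subspace arrangement, which is visible in Yuzvinsky's model \cite{Yuz}. Miller already used that model to prove vanishing results for Massey products \cite{Mil}. The following lemma, proved in the appendix, supplies such a grading in every dimension.

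\begin{lemma}\label{weights}
For $d>1$, the space $\Mk(n)$ has an augmented cdga model over $\CC$ with an additional grading, called weight, preserved by the differential. Its reduced cohomology in weight $r$ and degree $\ell$ vanishes unless
\[
k-1\leq r\leq n-1\qquad\text{and}\qquad \ell\equiv(d-1)r\pmod{k-2}.
\]
\end{lemma}

We now deduce Theorem \ref{main_2} for $d>1$.

\begin{proof}
Choose the operations $m_p$ to preserve weight. Since $m_p$ has degree $2-p$, it vanishes unless $p\equiv2\pmod{k-2}$. Thus, $m_p=0$ for $2<p<k$. For $p\geq k$, the values of $m_p$ have weight at least $k(k-1)$. They vanish when $n\leq k(k-1)$.
\end{proof}

\section{Related Spaces}\label{related}

Khovanov showed that $\M^{(3)}_1(n)$ is aspherical \cite{Kho}. Its fundamental group is the pure twin group, also called the planar pure braid group.

\begin{cor}
The pure twin group on $n$ strands is $1$-formal if and only if $n\leq6$.
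\end{cor}

\begin{proof}
For $n\leq6$, the space is formal by Theorem \ref{main_2}. For $n=7$, section \ref{line_1} and the discussion after Lemma \ref{cover} give a non-trivial triple Massey product of classes of degree one. It remains non-trivial for larger $n$ by retraction. A $1$-formal group has no such product.
\end{proof}

The case $n=6$ also follows from the computation of this group by Mostovoy and Roque-M\'arquez \cite{MR}.

\begin{cor}
For an integer $w\geq2$, the space of $n$ labeled non-overlapping discs of diameter one in an infinite strip of width $w$ is not formal when $n\geq w^2+2w-1$.
\end{cor}

\begin{proof}
This space is homotopy equivalent to the subspace of ${\mathcal C}_2(n)$ with at most $w$ points on each vertical line \cite{AKM}. Its projection to $\M^{(w+1)}_1(n)$ has the section $x_i\mapsto(x_i,i)$. Now apply Theorem \ref{main}.
\end{proof}

Recall from \cite{Kos} that a polychromatic configuration space is given by a downward closed set $I\subset\N^m$, which lists how many points of each color may coincide. Let $\vec e_1,\ldots,\vec e_m$ be the standard basis vectors.

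\begin{cor}
Suppose $I$ contains every $\vec e_i$, and that for some $k\geq3$ it contains $(k-1)\vec e_1$ but not $k\vec e_1$. Then the polychromatic configuration spaces of $\R^d$ for $I$ with at least $k^2+k-2$ points of the first color are not formal.
\end{cor}

\begin{proof}
Forgetting the other colors is a map to a no $k$-equal space. Placing the forgotten points at distinct positions far to the right gives a section.
\end{proof}

\section{Further Questions}\label{further}

We have not found the exact number of points at which formality first fails. If $\nu(d,k)$ denotes this number, we have shown that
\[
k^2-k+1\leq\nu(1,k)\leq k^2-2,\qquad k^2-k+1\leq\nu(d,k)\leq k^2+k-2\quad(d>1).
\]
Thus, $\nu(1,3)=7$, and Miller's theorem gives $\nu(2,3)=7$. What is $\nu(d,k)$ for $k\geq4$? Does it depend on $d$?

We also worked only in Euclidean space. Lemma \ref{cover} holds for any manifold, but the submanifolds $N_{a,B}$ use rays and segments. For which closed manifolds are the no $k$-equal spaces formal?

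\appendix
\section{Proof of Lemma \ref{weights}}

We may assume $n\geq k$, since otherwise $\M(n)$ is contractible. All forms in this section are complex valued. Let $X=(\R^d)^n$, and write $x_i=(w_i,y_i)\in\CC\times\R^{d-2}$.

\begin{defin}
A \emph{basic set} is a finite intersection, possibly $X$ itself, of subsets of $X$ of the forms $\{w_i\neq w_j\}$ and $\{(y_i)_h<(y_j)_h\}$. For a non-empty basic set $O$, let $L(O)\subset\Omega(O)$ be the algebra generated by those forms $d\log(w_i-w_j)$ that are defined on all of $O$. Put $L(\emptyset)=0$.
\end{defin}

A non-empty basic set is the product of a complex hyperplane arrangement complement and a convex set. By Brieskorn's theorem \cite{Bri}, the inclusion $L(O)\subset\Omega(O)$ is a quasi-isomorphism. Give each form in $L(O)$ a weight equal to its degree. All weights are at most $n-1$.

Let $U$ be a union of basic sets. Let $A(U)$ be the Thom--Whitney homotopy limit of $L$ over the poset of non-empty basic sets in $U$. An element of $A(U)$ assigns to each chain $O_0\subset\cdots\subset O_p$ a polynomial form on the $p$-simplex with coefficients in $L(O_0)$, compatibly with faces. This is a weight-graded cdga. It is augmented by taking the weight zero part at any vertex.

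The basic sets in $U$ form a finite cover closed under intersection. Thus, $\Omega(U)$ maps quasi-isomorphically to the corresponding homotopy limit of the $\Omega(O)$, and so does $A(U)$. It follows that $A(U)$ is a model of $U$, naturally in $U$. In particular, $A$ satisfies the Mayer--Vietoris property in each weight, and the natural map $L(O)\to A(O)$ is a quasi-isomorphism for basic $O$. Note that $\M(n)$ is a union of basic sets. Our model is $A(\M(n))$.

For a collection $\sigma$ of $k$-element sets of labels, let $\Delta_\sigma\subset X$ be the subspace where the points in each member of $\sigma$ coincide. Write its codimension as $d\cdot r(\sigma)$. Let $A_\sigma$ be the homotopy fiber of $A(X)\to A(X\setminus\Delta_\sigma)$.

\begin{lemma}\label{thom}
The cohomology of $A_\sigma$ is one-dimensional, of degree $d\cdot r(\sigma)$ and weight $r(\sigma)$.
\end{lemma}

\begin{proof}
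Let $r=r(\sigma)$, and choose $r$ independent equations $x_i=x_j$ defining $\Delta_\sigma$. The complement of $\Delta_\sigma$ is covered by the sets $\{w_i\neq w_j\}$, $\{(y_i)_h<(y_j)_h\}$, and $\{(y_j)_h<(y_i)_h\}$ for these pairs. Thus, $A_\sigma$ is quasi-isomorphic, preserving weights, to the augmented \v{C}ech complex of $L$ on this cover. That complex is the tensor product of $r$ copies of $\CC\to\CC\oplus\CC\,d\log w$ and $r(d-2)$ copies of $\CC\to\CC^2$. The first has cohomology $\CC$ in degree two and weight one. The second has cohomology $\CC$ in degree one and weight zero.
\end{proof}

We now prove Lemma \ref{weights}.

\begin{proof}
The $A_\sigma$ form a cube, with maps $A_\sigma\to A_\tau$ for $\tau\subset\sigma$. By Mayer--Vietoris, its total cofiber is quasi-isomorphic to $A(\M(n))$, preserving weights. Filter by $|\sigma|$. By Lemma \ref{thom}, the resulting spectral sequence has only one non-zero row in each weight. Thus, the weight $r$ cohomology is computed by the complex with one generator in degree $dr-|\sigma|$ for each $\sigma$ with $r(\sigma)=r$. The differential removes those members of $\sigma$ whose removal does not change $\Delta_\sigma$. For $r=0$ we get the constants. Otherwise $k-1\leq r\leq n-1$.

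Let $\Pi_{n,k}$ be the lattice of partitions whose blocks have size one or at least $k$. The complex above splits according to the partition $\pi\in\Pi_{n,k}$ defined by $\Delta_\sigma$, which has $n-r$ blocks. By the crosscut theorem, the summand of $\pi$ contributes $\tilde H_{dr-2-\ell}(\hat0,\pi)$ in degree $\ell$, where $(\hat 0,\pi)$ is the open interval below $\pi$.

Bj\"orner and Welker showed that the reduced homology of the proper part of $\Pi_{m,k}$ is concentrated in the degrees $m-3-t(k-2)$ with $1\leq t\leq m/k$ \cite{BW}. The closed interval below $\pi$ is the product of these lattices over the non-singleton blocks of $\pi$. By the K\"unneth formula, the reduced homology of $(\hat0,\pi)$ lies in degrees congruent to $r-2$ modulo $k-2$. Therefore $\ell\equiv(d-1)r\pmod{k-2}$.
\end{proof}

\begin{thebibliography}{DGMS}

\bibitem[AKM]{AKM} H. Alpert, M. Kahle, and R. MacPherson, \emph{Configuration spaces of disks in an infinite strip}, J. Appl. Comput. Topol. 5 (2021).

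\bibitem[Arn]{Arn} V. I. Arnold, \emph{The cohomology ring of the colored braid group}, Math. Notes 5 (1969).

\bibitem[Bar]{Bar} Y. Baryshnikov, \emph{On the cohomology ring of no $k$-equal manifolds}, preprint, 1997.

\bibitem[BW]{BW} A. Bj\"orner and V. Welker, \emph{The homology of ``$k$-equal'' manifolds and related partition lattices}, Adv. Math. 110 (1995).

\bibitem[Bri]{Bri} E. Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki 1971/72, Lecture Notes in Math. 317, Springer, 1973.

\bibitem[CG]{CG} X. Z. Cheng and E. Getzler, \emph{Transferring homotopy commutative algebraic structures}, J. Pure Appl. Algebra 212 (2008).

\bibitem[Coh]{Coh} F. R. Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\geq0$}, in Lecture Notes in Math. 533, Springer, 1976.

\bibitem[DGMS]{DGMS} P. Deligne, P. Griffiths, J. Morgan, and D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975).

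\bibitem[DT]{DT} N. Dobrinskaya and V. Turchin, \emph{Homology of non-$k$-overlapping discs}, Homology Homotopy Appl. 17 (2015), 261--290.

\bibitem[GL]{GL} J. Gonz\'alez and J. L. Le\'on-Medina, work on Massey products in non-$3$-equal manifolds (cited from memory; not used in the proofs).

\bibitem[Kad]{Kad} T. Kadeishvili, \emph{Cohomology $C_\infty$-algebra and rational homotopy type}, Banach Center Publ. 85 (2009).

\bibitem[Kho]{Kho} M. Khovanov, \emph{Real $K(\pi,1)$ arrangements from finite root systems}, Math. Res. Lett. 3 (1996).

\bibitem[Kon]{Kon} M. Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. 48 (1999).

\bibitem[Kos]{Kos} N. Kosar, \emph{Cohomology of polychromatic configuration spaces of $\R^d$}, arXiv preprint, 2016.

\bibitem[LV]{LV} P. Lambrechts and I. Voli\'c, \emph{Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. 230 (2014).

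\bibitem[Mil]{Mil} M. S. Miller, \emph{Massey products and $k$-equal manifolds}, Int. Math. Res. Not. (2012).

\bibitem[MR]{MR} J. Mostovoy and C. Roque-M\'arquez, \emph{Planar pure braids on six strands}, J. Knot Theory Ramifications 29 (2020).

\bibitem[OT]{OT} P. Orlik and H. Terao, \emph{Commutative algebras for arrangements}, Nagoya Math. J. 134 (1994).

\bibitem[Sul]{Sul} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).

\bibitem[Yuz]{Yuz} S. Yuzvinsky, \emph{Small rational model of subspace complement}, Trans. Amer. Math. Soc. 354 (2002).

\end{thebibliography}

\end{document}
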